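# The co-Seifert and Seifert fibrations of compact flat 4-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratcliffe and Tschantz classified the geometric fibrations of compact flat 3-orbifolds over a 1-orbifold. We carry out the classification in dimension four, where it was known only for manifolds. There are 8943 affine equivalence classes: 1388 over the circle and 7555 over the interval. We also prove that a compact flat orbifold of any dimension has equally many classes of Seifert and of co-Seifert fibrations.

## 1. Known results and main theorems

All orbifolds are compact and connected. A geometric fibration of a flat orbifold is *co-Seifert* if its base has dimension one, and *Seifert* if its fibre has dimension one.

By [RT1, Theorems 4, 5, 8, 10], affine equivalence classes of geometric fibrations correspond to isomorphism classes of pairs (Γ, N). Here Γ is a space group and N is a *complete* normal subgroup, meaning that Γ/N is again a space group. In the co-Seifert case, Γ/N is ℤ or D∞.

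The best previous results are as follows.

- **Dimension 3.** Conway, Delgado Friedrichs, Huson and Thurston [CDHT] found the 273 Seifert fibrations. Ratcliffe and Tschantz [RT3] classified the 273 co-Seifert fibrations, using their general theory [RT2].
- **Dimension 4.** Completing work of Hillman [H], Lambert, Ratcliffe and Tschantz [LRT] classified the co-Seifert fibrations of closed flat 4-*manifolds*. There are 98 over the circle and 116 over the interval. Only ten of the 219 flat 3-orbifolds occur as their fibres.
- **All dimensions.** A flat orbifold has a Seifert fibration if and only if it has a co-Seifert fibration [RT1, Theorem 12].

We prove the following.

**Theorem A.** *Up to affine equivalence there are exactly 8943 co-Seifert fibrations of flat 4-orbifolds: 1388 over the circle and 7555 over the interval. For each of the 219 three-dimensional space groups M, those with generic fibre ℝ³/M are obtained by Proposition 1 from the group A(M) in Table 1. There are c(M) over the circle and d(M) over the interval.*

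**Theorem B.** *For every n ≥ 2, every flat n-orbifold has equally many affine equivalence classes of Seifert fibrations and of co-Seifert fibrations.*

**Corollary C.** *Up to affine equivalence there are exactly 8943 Seifert fibrations of flat 4-orbifolds: 7568 with circle fibre and 1375 with interval fibre.*

The proofs use no computer. They use two classical tabulations: the three-dimensional space groups with their normalizers [IT], and the finite subgroups of GL₃(ℤ) [T]. The facts needed are stated in §§4–6. We do not match the total spaces with the numbering of [BBNWZ].

**Notation.** Space groups carry their numbers in [IT], and an enantiomorphic pair carries the smaller number. D_m is dihedral of order 2m. Put

- F = 𝔽₂², v = (1,1) and 𝕋^k = ℝ^k/ℤ^k;
- G = GL₂(ℤ) and G₀ = {g ∈ G : gv ≡ v mod 2};
- PG = G/±I and PG₀ = G₀/±I.

The central product S∘O(2) identifies a central involution of S with the half-turn in O(2). Finally put W = C₂² ≀ C₂, Y = D₄∘O(2) and H = S₄ ×_{C₂} D₄. In this fibre product, the map D₄ → C₂ has noncyclic kernel.

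**Table 1.** The column # counts the groups M in each row. The number i is defined in §2.

| A(M) | M | # | c | d | i |
|---|---|---|---|---|---|
| 𝕋³⋊GL₃(ℤ) | 1 | 1 | 16 | 169 | 10 |
| 𝔽₂³⋊SL₃(ℤ) | 2 | 1 | 21 | 146 | 8 |
| (F⋊PG)×O(2) | 3 | 1 | 20 | 324 | 21 |
| (F⋊G)∘O(2), along −I | 4 | 1 | 20 | 218 | 16 |
| (F⋊PG₀)∘O(2), along v | 5 | 1 | 20 | 202 | 22 |
| (𝕋²⋊G)×C₂ | 6 | 1 | 14 | 124 | 12 |
| (𝕋²⋊G₀)×C₂ | 7 | 1 | 14 | 245 | 22 |
| 𝕋²⋊G₀ | 8, 9 | 2 | 7 | 65 | 11 |
| (F⋊PG)×C₂ | 10 | 1 | 20 | 148 | 14 |
| F⋊G | 11 | 1 | 14 | 82 | 9 |
| F⋊PG₀ | 12, 15 | 2 | 14 | 68 | 12 |
| (F⋊PG₀)×C₂ | 13 | 1 | 28 | 256 | 24 |
| F⋊G₀ | 14 | 1 | 22 | 190 | 19 |
| 1 | 229, 230 | 2 | 1 | 1 | 1 |
| C₂ | 139–142, 166, 167, 178, 180, 191–194, 204–206, 211, 212, 214, 217, 220–228 | 28 | 2 | 3 | 2 |
| C₂² | 63, 64, 87, 88, 91, 92, 97, 98, 121–138, 148, 152, 155, 162–165, 175–177, 182, 189, 190, 197, 199–203, 207–210, 215, 218 | 51 | 4 | 10 | 4 |
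| C₂³ | 51–54, 57, 60, 62, 65–68, 83–86, 89, 90, 93, 94, 111–118, 147, 150, 195 | 30 | 8 | 36 | 8 |
| C₂⁴ | 21, 81 | 2 | 16 | 136 | 16 |
| D₃×C₂ | 69, 70, 151, 187, 188 | 5 | 6 | 13 | 4 |
| D₃×C₂² | 149, 174 | 2 | 12 | 46 | 8 |
| D₄ | 72, 74, 119, 120, 198, 216, 219 | 7 | 5 | 12 | 4 |
| D₄×C₂ | 20, 49, 50, 55, 56, 58, 59, 82, 196 | 9 | 10 | 42 | 8 |
| D₄×C₂² | 18 | 1 | 20 | 156 | 16 |
| D₄×D₃ | 22 | 1 | 15 | 54 | 8 |
| Alt₄×C₂ | 61 | 1 | 6 | 14 | 4 |
| S₄ | 71, 73 | 2 | 5 | 10 | 3 |
| S₄×C₂ | 23, 24, 47, 48 | 4 | 10 | 34 | 6 |
| S₄×C₂² | 16 | 1 | 20 | 124 | 12 |
| W | 17 | 1 | 14 | 90 | 11 |
| H | 19 | 1 | 13 | 50 | 7 |
| O(2) | 107–110, 160, 161, 169, 171, 183–186 | 12 | 2 | 6 | 3 |
| C₂×O(2) | 36, 38–43, 46, 76, 79, 80, 99–106, 146, 157, 159, 168, 173 | 24 | 4 | 21 | 6 |
| C₂²×O(2) | 26, 28–31, 33, 35, 37, 75, 77 | 10 | 8 | 78 | 12 |
| D₃×O(2) | 144, 156, 158 | 3 | 6 | 27 | 6 |
| D₃×C₂×O(2) | 143 | 1 | 12 | 99 | 12 |
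| D₄×O(2) | 25, 27, 32, 34 | 4 | 10 | 90 | 12 |
| Y | 44, 45 | 2 | 8 | 39 | 8 |
| **Sum over all M** | | **219** | **1388** | **7555** | **1375** |

## 2. Complete invariants

Let M be an m-dimensional space group with lattice L, point group P and affine normalizer 𝒩. Put A = A(M) = 𝒩/M, the group of affinities of ℝ^m/M.

By Bieberbach's theorem, 𝒩 → Aut(M) is onto. Its kernel consists of the translations by P-fixed vectors. Hence the identity component A° is a torus, and Ā := A/A° is Out(M).

Let P̂ be the group of linear parts of 𝒩. Translation by w normalizes M exactly when (g−1)w ∈ L for all g ∈ P. This gives an exact sequence

$$1\to T\to A\to \hat P/P\to 1,\qquad T=(\mathbb R^m/L)^P. \tag{1}$$

Let X be the set of connected components of {α ∈ A : α² = 1}. The group Ā acts on X by conjugation, and X maps equivariantly to Ā. Call an unordered pair {x,y} from X *admissible* if the product of its images in Ā has finite order. We allow x = y.

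The next proposition recasts [RT2, Theorems 7–10] in a form suited to counting.

**Proposition 1.** *The affine equivalence classes of co-Seifert fibrations with generic fibre ℝ^m/M correspond bijectively to:*

- *over the circle, the conjugacy classes of elements of finite order in Ā, up to inversion;*
- *over the interval, the Ā-orbits of admissible pairs.*

*Proof.* Let Δ act on ℝ, either as the integer translations or as the group generated by the reflections δ₀, δ₁ in 0 and 1. For a homomorphism θ: Δ → A put

$$\Gamma_\theta=\{(g,\delta)\in\mathcal N\times\Delta: gM=\theta(\delta)\}.$$

This group acts properly and cocompactly on ℝ^m×ℝ. Since T/A° is finite, its linear part is finite exactly when θ has finite image in Ā. In that case it is a space group for a suitable metric. Every co-Seifert pair (Γ,N) with N ≅ M arises in this way, because Γ acts diagonally on the span of N and its orthogonal complement [RT1, Theorem 2].

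We assign to θ the class of θ(1) in Ā, or the components of θ(δ₀) and θ(δ₁).

*Isomorphic pairs have equivalent data.* An isomorphism (Γ_θ,M) → (Γ_θ′,M) is conjugation by an affine map preserving the direction ℝ^m. Write this map as

$$(x,t)\mapsto (gx+\lambda(t)w,\ \lambda(t)).$$

Then g ∈ 𝒩, the vector w is P-fixed, and λ normalizes Δ. The map g×λ changes θ by conjugation and by an automorphism of Δ. Modulo inner automorphisms, the latter can only invert the generator of ℤ or exchange δ₀ and δ₁.

The remaining shear acts on the slice t = k as translation by kw. It therefore multiplies θ(1) by an element of A°, or conjugates each θ(δ_k) by such an element. Neither change affects the data.

*Equivalent data give isomorphic pairs.* For Δ = ℤ, the group Γ_θ = M⋊ℤ depends only on the outer automorphism.

For Δ = D∞, let α² = 1 and write A° additively. For z ∈ A°, we have (zα)² = 1 exactly when z ∈ ker(1+α). The identity component of this kernel is (1−α)A°. Thus the elements of X are precisely the A°-conjugacy classes of solutions of α² = 1.

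Now Γ_θ is the amalgamated product, over M, of the preimages of ⟨δ₀⟩ and ⟨δ₁⟩. Elements of A° lift to translations centralizing M. We may therefore conjugate the two factors independently by A° without changing the isomorphism class of (Γ_θ,M). ∎

Write c(A) and d(A) for the two numbers of classes in Proposition 1, and put i(A) = |X/Ā|. These definitions apply to any Lie group whose identity component is a torus.

We will use the following description of X when A = 𝕋^k⋊Λ with Λ ≤ GL_k(ℤ). Put L = ℤ^k. For g² = 1, the map (w,g) ↦ (1+g)w identifies the part of X over g, equivariantly, with

$$X_g=L^g/(1+g)L. \tag{2}$$

## 3. Counting when Ā is finite

Let f(g) be the number of fixed points of g ∈ Ā on X. Let p be the average of f(g)² and q the average of f(g²). Burnside's lemma gives

$$d=(p+q)/2,\qquad i=\text{the average of }f. \tag{3}$$

The numbers p, q and i are multiplicative under direct products. So is c, provided that in all but one factor every element of Ā is conjugate to its inverse. This property holds for every group below except Alt₄ and H.

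**Table 2.** Exponents in the second column denote multiplicities.

| A | values of f | c | p | q | i |
|---|---|---|---|---|---|
| C₂ | 2² | 2 | 4 | 2 | 2 |
| D₃ | 4, 2³, 1² | 3 | 5 | 3 | 2 |
| D₄ | 6², 4⁴, 2² | 5 | 18 | 6 | 4 |
| Alt₄ | 4⁴, 1⁸ | 3 | 6 | 2 | 2 |
| S₄ | 10, 6³, 4⁶, 2⁶, 1⁸ | 5 | 14 | 6 | 3 |
| W | 20⁴, 16¹², 8⁴, 4¹² | 14 | 160 | 20 | 11 |
| H | 28², 20⁶, 16⁸, 8¹², 4⁶⁸ | 13 | 82 | 18 | 7 |
| O(2) | 3² | 2 | 9 | 3 | 3 |
| Y | 11, 9³, 7³, 5 | 8 | 67 | 11 | 8 |
| Z | 34², 30⁴, 26², 24⁸, 18², 14⁴, 10², 8⁸ | 20 | 438 | 34 | 19 |
| U₂ | 5² | 2 | 25 | 5 | 5 |
| U₄ | 7², 5² | 4 | 37 | 7 | 6 |
| U₈ | 11², 9², 5², 3² | 5 | 59 | 11 | 7 |
| U₁₂ | 11², 5⁶, 2⁴ | 6 | 34 | 8 | 5 |

To define the last five groups, put

$$r=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad b=\begin{pmatrix}-1&1\\0&1\end{pmatrix}.$$

Then Z = (F⋊⟨r,s⟩)∘O(2), along −I. The groups U₂, U₄, U₈, U₁₂ are 𝕋²⋊Λ with Λ = ⟨−I⟩, ⟨−I,s⟩, ⟨r,s⟩, ⟨b,s⟩ respectively.

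*Finite groups.* Here f(g) counts the solutions of α² = 1 in the centralizer of g. In W the solutions are the 16 elements of the base group and four others. In H they are the 16 elements of the product of the two normal four-groups, and 12 pairs (transposition, reflection). The group H has 14 conjugacy classes, and inversion interchanges exactly two of them.

*Central products.* Let A = S̃∘O(2), along an involution which we write as −1. Put S = S̃/±1, so that Ā = S×{±1}. Let n ∈ S satisfy n² = 1, and write ñ² = (−1)^e for a lift ñ.

- Over (n,−1), the set X has one point if e = 0 and none if e = 1.
- Over (n,+1), it has two points. An element (m,ε) fixes them exactly when [m̃,ñ] = ε^e.

These rules give the row for Y. For Z, write m = (w,±g) with g = 1, r, s or rs. If w ∈ {0,v}, the values (f(m,+1), f(m,−1)) are respectively (34,30), (26,30), (14,18), (14,10). For the other two w, both values are respectively 24, 24, 8, 8.

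*The groups U_k.* By (2), X has four points over I, one over −I, two over each of ±r, and one over each other reflection that occurs. The action on the points over I is the action on 𝔽₂². An element commuting with g ≠ I fixes X_g pointwise. This gives the remaining rows.

## 4. The fibres 16–230

We use the following facts from [IT, Chapter 15.2].

**(a)** For M ≥ 75, P̂ is the holohedry of the lattice type of M, with two kinds of exception. For the eleven enantiomorphic types it is the rotation subgroup of the holohedry, and for M = 205 it is P.

**(b)** For 16 ≤ M ≤ 74, P̂ is generated by the diagonal sign matrices and a group of coordinate permutations. This permutation group is:

- S₃ for 16, 19, 22–24, 47, 48, 69–71, 73;
- C₃ for 61;
- ⟨x↔y⟩ for 17, 18, 20, 21, 25, 27, 32, 34, 35, 37, 42–45, 49, 50, 55, 56, 58, 59, 65–68, 72, 74;
- trivial otherwise.

We now determine the extension (1).

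### The kernel T

Let t₁, t₂, t₃ be half the conventional basis vectors. Call M *polar* if P fixes a nonzero vector. In that case let S¹ be the circle of translations along the z-axis. Solving (g−1)w ∈ L gives these generators of T, taken modulo L.

| System | nonpolar | polar | exceptions |
|---|---|---|---|
| orthorhombic | t₁, t₂, t₃ | t₁, t₂, S¹ | 22: T = ⟨(¼,¼,¼)⟩ ≅ C₄ |
| tetragonal | t₁+t₂, t₃ | t₁+t₂, S¹ | 82, 119, 120: T = ⟨(0,½,¼)⟩ ≅ C₄ |
| trigonal, hexagonal | t₃ | S¹ | extra factor ⟨(⅔,⅓,0)⟩ ≅ C₃ for 143, 144, 149, 151, 156, 158, 174, 187, 188 |
| cubic | t₁+t₂+t₃ | | 196, 216, 219: T = ⟨(¼,¼,¼)⟩ ≅ C₄ |

### Splitting

If P̂ = P, then A = T. If P̂ = P×{±I}, a point inversion in 𝒩 splits (1).

In every other case except 17, 19, 20 and 198, the group M lies in a space group M′ with the same lattice and with point group P̂. Then M′/M is a complement to T. The inclusions are standard [IT], and we list them as **M′**: M.

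> **91**: 76. **123**: 21, 25, 35, 65, 75, 81, 83. **124**: 27, 37, 49, 66. **125**: 50. **127**: 18, 32, 55. **128**: 34, 58. **129**: 59, 67, 85. **130**: 56, 68. **131**: 77, 84. **137**: 86. **139**: 42, 44, 79, 82, 87. **140**: 45, 72. **141**: 43, 74, 80, 88.
>
> **166**: 146, 148. **178**: 144, 151, 152, 169. **180**: 171. **191**: 143, 147, 149, 150, 156, 157, 162, 164, 168, 174, 175. **192**: 158, 159, 163, 165. **194**: 173, 176.
>
> **205**: 61. **221**: 16, 47, 195, 200. **222**: 48, 201. **225**: 22, 69, 196, 202. **227**: 70, 203. **229**: 23, 71, 197, 204. **230**: 24, 73, 199, 206.

In all these cases A = T⋊(P̂/P). We identify this group in three steps.

*M ≥ 75.* The group T is a product of factors C₂, C₃, C₄ and S¹. The elementary abelian 2-group P̂/P acts on each factor by a sign. The signs on the factors other than C₂ are nontrivial and independent. Thus C₃, C₄ and S¹ become D₃, D₄ and O(2), and all remaining direct factors are C₂.

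*Nonpolar orthorhombic M.* The permutations permute the t_j.

- For a primitive lattice, extending C₂³ by 1, C₂, C₃, S₃ gives C₂³, D₄×C₂, Alt₄×C₂, S₄×C₂.
- For a body-centred lattice, t₁+t₂+t₃ = 0. Extending by C₂ or S₃ gives D₄ or S₄.
- For the other lattices, the permutations act trivially on T.

If −I ∉ P, then −I contributes a further factor C₂. The one exception is M = 22, where it turns C₄ into D₄.

*Polar orthorhombic M.* Here −I turns S¹ into O(2). When x↔y is present, it generates D₄ together with t₁ and t₂ if the lattice is primitive. It contributes a factor C₂ if the lattice is C- or F-centred. For a body-centred lattice it sends t₁ to t₁+t₃, which gives Y.

### The four remaining groups

Use the coordinates of [IT], and let j = −I.

The groups 17 and 20 are generated by their lattices, (x,−y,−z) and (−x,y,½−z). They are normalized by j and by the involution u = (y,x,¼−z). Conjugation by u exchanges t₁ with t₂, and j with t₃j. Hence A(17) = W. For M = 20 we have t₁ = t₂, so A(20) = D₄×C₂.

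Let κ = (z,x,y). The group 19 is generated by ℤ³ and the κ-conjugates of (½−x,−y,½+z). It is normalized by j, κ and u = (¼−y,¼−x,¼−z). We have ⟨κ,u⟩ ≅ S₃ and uju = τj, where τ = t₁+t₂+t₃. Therefore

$$A(19)=\big(\langle t_1+t_2,\ t_2+t_3\rangle\times\langle j,\ \tau j\rangle\big)\rtimes S_3\cong H.$$

Adjoining κ to the group 19 gives the group 198, and A(198) = ⟨j,u⟩ ≅ D₄.

This determines A(M) for all M ≥ 16. Formula (3) and Table 2 now give the corresponding entries of Table 1.

## 5. The monoclinic fibres 3–15

### The groups A(M)

Write points as (x,z) ∈ ℝ²×ℝ and put e = (1,0). The lattice is ℤ³ or L′ = ℤ³+ℤ(v/2,½). Define

$$\rho=(-x,z),\qquad \rho'=(-x,z+\tfrac12),\qquad \mu_a=(x+a/2,-z).$$

The groups are generated by their lattices and the following maps.

- With lattice ℤ³: **3**: ρ; **4**: ρ′; **6**: μ₀; **7**: μ_v; **10**: ρ, μ₀; **11**: ρ′, μ₀; **13**: ρ, μ_v; **14**: ρ′, μ_v.
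- With lattice L′: **5**: ρ; **8**: μ₀; **9**: μ_e; **12**: ρ, μ₀; **15**: ρ, μ_e.

An element of 𝒩 has the form (gx+w, ±z+t) with g ∈ G. Conjugating the generators gives exactly these conditions:

- L′ requires g ∈ G₀.
- ρ or ρ′ requires 2w ∈ ℤ².
- μ₀ requires 2t ∈ ℤ.
- μ_v requires g ∈ G₀ and 2t ∈ ℤ.
- μ_e requires t ∈ η(g)/4+½ℤ, where η(g) = 0 if g ≡ I mod 2 and η(g) = 1 otherwise.

In the last case, g ↦ (gx+η(g)e/2, z+η(g)/4) is a homomorphism modulo L′. Indeed, e+ge ≡ v mod 2 whenever η(g) = 1. Thus A(9) ≅ A(8) and A(15) ≅ A(12). Dividing by M now gives the groups in Table 1.

### Reduction to finite groups

These groups have infinitely many components. We reduce to §3 by an Euler characteristic argument on a tree. We use the classical decomposition

$$PG=\langle r,s\rangle *_{\langle s\rangle}\langle b,s\rangle\cong D_2*_{C_2}D_3$$

(see [RT3, Lemma 22]). Let π: A → PG send an affinity to ±g. For a subgroup Φ put A_Φ = π⁻¹(Φ), and put r′ = brb.

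**Lemma 2.** *Let ν be c, d or i. If π(A) = PG, then*

$$\nu(A)=\nu(A_{\langle r,s\rangle})+\nu(A_{\langle b,s\rangle})-\nu(A_{\langle s\rangle}).$$

*If π(A) = PG₀, then*

$$\nu(A)=\nu(A_{\langle r,s\rangle})+\nu(A_{\langle r'\rangle})-\nu(A_1).$$

*Proof.* Let 𝒯 be the Bass–Serre tree of PG, and let K be the kernel of PG → GL₂(𝔽₂). Reduction maps ⟨b,s⟩ isomorphically onto GL₂(𝔽₂), and maps ⟨r,s⟩ onto ⟨s⟩. Hence 𝒯/K is a tripod. It follows that 𝒯/PG₀ is a path with vertex groups ⟨r,s⟩, ⟨s⟩, ⟨r′⟩ and edge groups ⟨s⟩, 1. Each right-hand side is therefore the sum of ν(A_Φ) over the vertices of 𝒯/A, minus the sum over its edges.

The number ν(A) counts orbits of certain objects ω: inverse pairs, admissible pairs, or points of X. Each ω generates a finite subgroup Φ_ω of PG, whose fixed subtree 𝒯_ω is nonempty.

Count the orbits of pairs (ω, cell of 𝒯_ω), with sign + for vertices and − for edges. Grouping by cells gives the right-hand side. Grouping by objects gives

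$$\sum_{[\omega]}\chi\big(\mathcal T_\omega/\operatorname{Stab}(\omega)\big).$$

It suffices to show that each quotient in this sum is a finite tree. For that, it is enough that it be a quotient of a finite tree by a group acting without inversions.

Suppose Φ_ω ≠ 1. A nontrivial element fixes at most one edge at each trivalent vertex of 𝒯. So 𝒯_ω has at most two edges.

Suppose Φ_ω = 1, so that 𝒯_ω = 𝒯. The maps (gx,z) with g ≡ I mod 2 lie in 𝒩. They fix every component of A₁ and every point of X(A₁). Thus π(Stab ω) contains K, and the quotient is a quotient of the tripod. ∎

The three groups in Lemma 2 are listed below. Their values (c,d) come from §3. The first five rows have π(A) = PG.

| M | first term | second term | subtracted term |
|---|---|---|---|
| 3 | D₄×C₂×O(2): (20,342) | S₄×O(2): (10,72) | D₄×O(2): (10,90) |
| 4 | Z: (20,236) | S₄×O(2): (10,72) | D₄×O(2): (10,90) |
| 6 | U₈×C₂: (10,129) | U₁₂×C₂: (12,76) | U₄×C₂: (8,81) |
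| 10 | D₄×C₂²: (20,156) | S₄×C₂: (10,34) | D₄×C₂: (10,42) |
| 11 | W: (14,90) | S₄×C₂: (10,34) | D₄×C₂: (10,42) |
| 5 | Y×C₂: (16,145) | C₂²×O(2): (8,78) | C₂×O(2): (4,21) |
| 7 | U₈×C₂: (10,129) | O(2)²×C₂: (8,171) | U₂×C₂: (4,55) |
| 8, 9 | U₈: (5,35) | O(2)²: (4,45) | U₂: (2,15) |
| 12, 15 | D₄×C₂: (10,42) | C₂³: (8,36) | C₂²: (4,10) |
| 13 | D₄×C₂²: (20,156) | C₂⁴: (16,136) | C₂³: (8,36) |
| 14 | W: (14,90) | C₂⁴: (16,136) | C₂³: (8,36) |

Lemma 2 now gives c, d and i for M = 3, …, 15.

## 6. The triclinic fibres 1 and 2

Put L = ℤ³ and V = L/2L. Since GL₃(ℤ) = SL₃(ℤ)×{±I}, we have A(1) = 𝕋³⋊GL₃(ℤ) and A(2) = V⋊SL₃(ℤ).

Up to conjugacy, the finite cyclic and dihedral subgroups of SL₃(ℤ) are the following arithmetic classes [T], [IT]:

- cyclic: 1, 2P, 2C, 3P, 3R, 4P, 4I, 6P;
- dihedral: 222P, 222C, 222F, 222I, 312P, 321P, 32R, 422P, 422I, 622P.

Call a half-turn *even* if it is trivial mod 2 (class 2P), and *odd* otherwise (class 2C).

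The centralizer of an even half-turn acts on V = 𝔽₂²⊕𝔽₂ through GL₂(𝔽₂). Let Ω be the set of nonzero vectors of 𝔽₂². As a set with this action, V = 2+2Ω, meaning two fixed points and two copies of Ω. There are two orbits of pairs from Ω, whether ordered or unordered.

For an odd half-turn g, choose a basis in which −g exchanges e₁, e₂ and fixes e₃. Put a = e₁+e₂. Then (1+g)V = ⟨a⟩ and V^g = ⟨a,e₃⟩. The centralizer contains the two shears e₃ ↦ e₃+a and (e₁,e₂) ↦ (e₁+e₃,e₂+e₃). It has four orbits on V: {0}, {a}, {e₃,e₃+a} and V∖V^g.

### Over the circle

A generator of each of the eight cyclic groups is conjugate to its inverse. Hence c(1) = 2·8 = 16.

For M = 2, the conjugacy classes over g are the orbits of its centralizer on V/(1+g)V. In the order listed above, their numbers are 2, 4, 3, 2, 2, 4, 2, 2. In the last five cases the normalizer of ⟨g⟩ acts trivially on V/(1+g)V, so inversion identifies no two classes. Thus c(2) = 21.

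### Over the interval

Project an admissible pair to a pair {g,h} in SL₃(ℤ). We count the orbits of the stabilizer of {g,h} on the pairs lying above it.

For M = 1, the points over g form the set X̂_g = X_g ⊔ X_{−g}. By (2):

- X̂₁ is V together with one fixed point;
- X̂_g = 3+Ω if g is even;
- X̂_g consists of three points fixed by the centralizer if g is odd.

For M = 2, the ordered pairs over (g,h), modulo conjugation by V, form the group

$$B(g,h)=(V^g\oplus V^h)\big/\{((1+g)w,(1+h)w):w\in V\}.$$

The possible pairs {g,h}, with the resulting numbers of orbits, are as follows.

| {g,h} | M = 1 | M = 2 |
|---|---|---|
| g = h = 1 | 7 | 4 |
| g = 1, h even | 22 | 20 |
| g = 1, h odd | 15 | 8 |
| g = h even | 11 | 13 |
| g = h odd | 6 | 5 |
| 222P (even, even) | 21 | 36 |
| 222C (even, odd) | 15 | 12 |
| 422P (even, odd) | 18 | 16 |
| 222C, 222I (odd, odd) | 2·6 | 2·6 |
| 222F, 312P, 321P, 32R (odd, odd) | 4·6 | 4·3 |
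| 422I, 622P (odd, odd) | 2·9 | 2·4 |
| **Total** | **169** | **146** |

*Row 1.* There are four orbits of unordered pairs from V. The extra point of X̂₁ adds three.

*Row 2.* The set (3+2Ω)×(3+Ω) has 9+9+4 orbits. The set (2+2Ω)×(2+2Ω) has 4+8+8.

*Row 3.* The centralizer has five orbits on X̂₁ and four on V. The counts are 5·3 and 4·2.

*Row 4.* Unordered pairs from 3+Ω have 6+3+2 orbits. Those from 2+2Ω have 3+4+6.

*Row 5.* A three-point set has six unordered pairs. For M = 2, representatives are {0,0}, {0,a}, {e₃,e₃}, {e₃,e₃+a} and {0,e₃}.

In rows 6–11, each listed class and parity gives one conjugacy class of unordered generating pairs. The two generators can be exchanged by conjugation exactly in rows 6, 9 and 10. In rows 7 and 8 their parities differ. In row 11 they are nonconjugate in a self-normalizing subgroup. The centralizer in SL₃(ℤ) of a 222 group is that group, and the centralizer of 422P is its centre.

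*Row 6.* The centralizer acts trivially. We count unordered pairs from sets of size 6 and 8.

*Row 7.* The centralizer acts on Ω by a transposition. The counts are 5·3 and 6·2.

*Row 8.* The centralizer acts trivially. The counts are 6·3 and 8·2.

*Rows 9–11, M = 1.* There are nine ordered pairs. They give six orbits when the generators can be exchanged, and nine otherwise.

*Rows 9–11, M = 2.* The planes V^g and V^h coincide for 222C, where g ≡ h mod 2. They also coincide for 222I, where both are the image of the uncentred sublattice.

In the other cases they differ. For 222F, the plane V^g is spanned by the conventional basis vector along the axis of g and the face-centring vector perpendicular to that axis, and these planes are distinct. In the remaining cases gh has order 3 or 4 mod 2, whereas transvections with the same fixed plane commute.

If the planes differ, then B(g,h) = V^g/(1+g)V ⊕ V^h/(1+h)V has four elements, all fixed by the centralizer. This gives three orbits when the generators can be exchanged, and four otherwise.

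If the planes coincide, then B(g,h) has eight elements, and the centralizer ⟨g,h⟩ acts trivially. The exchange is a nontrivial linear involution of 𝔽₂³, so it has six orbits.

This proves d(1) = 169 and d(2) = 146. The same descriptions give i(1) = 3+4+3 = 10 and i(2) = 2+4+2 = 8.

Table 1 is now established. Summing its rows with their multiplicities proves Theorem A. ∎

## 7. Seifert fibrations

*Proof of Theorem B.* Let Γ have lattice L and point group P. Taking spans identifies its complete normal subgroups with the P-invariant subspaces of L⊗ℚ [RT1, §§2–3]. We must show that Aut(Γ) has equally many orbits on invariant lines and on invariant hyperplanes.

For a character ψ: P → {±1}, let E_ψ be the ψ-eigenspace of L⊗ℚ. The invariant lines are the lines in the spaces E_ψ. The invariant hyperplanes correspond to the lines in their duals. Since Aut(Γ) permutes the characters, we may fix ψ and compare the orbits of its stabilizer.

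Put L_ψ = L∩E_ψ. Let Λ ≤ GL(L_ψ) be generated by −I and the image of this stabilizer. We must compare the Λ-orbits of primitive vectors in L_ψ and in its dual L_ψ^∨. We may assume that the rank m of L_ψ is at least 2.

*Step 1: Λ contains the principal congruence subgroup of level k = |P|².* Let e_ψ be the equivariant projection onto E_ψ. It satisfies |P|e_ψL ⊂ L_ψ. For g ∈ GL(L_ψ) with g ≡ I mod k, put

$$\tilde g=I+(g-I)e_\psi .$$

This is an endomorphism of L that commutes with P and is congruent to I modulo |P|. The same construction applied to g⁻¹ gives its inverse. Since |P| annihilates H²(P,L), the map g̃ fixes the extension class of Γ. It therefore extends to an automorphism of Γ inducing the identity on P.

*Step 2: reduction mod k.* The map SL_m(ℤ) → SL_m(ℤ/k) is onto, and so is its restriction to the stabilizers of the first basis vector. Hence primitive vectors modulo the congruence subgroup correspond bijectively to elements of order k in L_ψ/kL_ψ. The same holds for L_ψ^∨.

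*Step 3: counting.* We use the argument of Brauer's permutation lemma. For l dividing k, the l-torsion subgroups of these two finite modules are isomorphic to L_ψ/lL_ψ and to its Pontryagin dual. Each g ∈ Λ has equally many fixed points on both, because the kernel and cokernel of g−I have the same order.

By Möbius inversion, g fixes equally many elements of order exactly k in the two modules. Burnside's lemma, applied to the finite image of Λ, shows that the numbers of orbits agree. ∎

*Proof of Corollary C.* Theorems A and B give the total 8943.

A Seifert fibration with interval fibre is an extension of a three-dimensional space group Γ′ by D∞. Since D∞ has trivial centre and Out(D∞) = C₂, these extensions correspond to homomorphisms Γ′ → C₂. Each is realized geometrically, by letting C₂ reflect the interval.

Such a homomorphism with kernel M is specified by an element α ∈ A(M) with α² = 1, where Γ′ is the preimage of ⟨α⟩ in 𝒩. By Bieberbach's theorem, isomorphism classes correspond to conjugacy classes of α. There are i(M) of these, and Σ i(M) = 1375. The other 7568 fibrations have circle fibre. ∎

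## 8. Comparison with earlier counts

These checks are not used in the proofs.

1. The torsion-free groups are M = 1, 4, 7, 9, 19, 29, 33, 76, 144, 169. Table 1 gives 16+20+14+7+13+8+8+4+6+2 = 98 fibrations of flat 4-manifolds over the circle, as in [LRT].

2. Applied to the fibres p1 and p2, the method of Lemma 2 gives (c,d) = (7,34) and (10,40). These agree with the 41 rows of Table 17 and the 50 rows of Table 16 in [RT3].

3. A four-dimensional space group whose rational point-group representation has irreducible summands of dimensions 3 and 1 has a unique co-Seifert fibration. The cubic fibres contribute 399 such groups. The orthorhombic fibres 16, 19, 22, 23, 24, 47, 48, 61, 69, 70, 71, 73, with monodromy transitive on the three axes, contribute 14+5+17+5+5+5+5+2+5+5+2+2 = 72. The total, 471, is the number of space groups in this crystal family [BBNWZ].
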